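\documentclass[11pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathcal C}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\dend}{\hfill$\diamond$}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\weight}{weight}
\DeclareMathOperator{\stabdeg}{stab-deg}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\begin{document}
\title{A Short Proof of Representation Stability for Homotopy Automorphisms}
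\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindell and Saleh proved representation stability, with explicit bounds, for the rational homotopy groups of the homotopy automorphisms of iterated wedge sums, and of iterated connected sums relative to a boundary sphere. We reprove both theorems without using algebraic models for the automorphism spaces. The first follows from a dimension count, which also lowers the bound on the stability degree by one. The second follows from the first by a long exact sequence and one cup product.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A pointed self-equivalence of a wedge of $n$ copies of a space extends by the identity to a wedge of $n+1$ copies. The same holds for self-equivalences of iterated connected sums that fix a boundary sphere. The rational homotopy groups of these automorphism spaces usually grow with $n$, but Lindell and Saleh \cite{LS} showed that they are representation stable in the sense of Church and Farb \cite{CF}. Their results are phrased in terms of the $\FI$-modules of Church, Ellenberg and Farb \cite{CEF}, whose \emph{weight} and \emph{stability degree} control the stable range. The purpose of this paper is to give a short proof of their two main theorems.

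The first concerns the monoid $\aut_*$ of pointed homotopy automorphisms.

\begin{restatable}{thmx}{theoremone}\label{thmA}
Let $X$ be a simply connected pointed space that is homotopy equivalent to a finite CW-complex, put $X_S=\bigvee^S X$, and let $k\ge1$. Extension by the identity makes
\[
S\mapsto \pi_k^\Q(\aut_*(X_S))
\]
an $\FI$-module. If $H_i(X;\Q)=0$ for all $i\ge d$, then its weight and its stability degree are both at most $k+d-1$.\dend
\end{restatable}

In \cite[Theorem A]{LS} the weight bound is the same and the bound on the stability degree is $k+d$.

For a closed oriented $d$-manifold $M$, write $M_S=(\#^SM)\smallsetminus\mathring D^d$, and write $M_n$ when $S=\mathbf n=\{1,\dots,n\}$. Then $M_S\simeq\bigvee^SM_1$. Let $\aut_\partial(M_S)$ be the monoid of homotopy automorphisms that restrict to the identity of the boundary. Since $M_{n+1}$ is the boundary connected sum of $M_n$ and $M_1$, extension by the identity defines a map $s_n\colon\aut_\partial(M_n)\to\aut_\partial(M_{n+1})$. The second theorem is \cite[Theorem B]{LS}.

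\begin{restatable}{thmx}{theoremtwo}\label{thmB}
Let $M$ be a simply connected, closed, oriented manifold of dimension $d$, and let $k\ge1$.
\begin{itemize}
\item[(a)] The groups $\pi_k(\aut_\partial(M_S))$ form an $\FI$-$\Z$-module in which the standard inclusion $\mathbf n\to\mathbf{n+1}$ acts by $\pi_k(s_n)$, and for which the forgetful maps
\[
\pi_k(\aut_\partial(M_S))\to\pi_k(\aut_*(M_S))\cong\pi_k\bigl(\aut_*\bigl(\textstyle\bigvee^SM_1\bigr)\bigr)
\]
are a morphism of $\FI$-modules.
\item[(b)] After tensoring with $\Q$, it has weight at most $k+d-2$ and stability degree at most $k+d-1$.\dend
\end{itemize}
\end{restatable}

The proofs in \cite{LS} use dg Lie models for the classifying spaces of these monoids. One must show that the models are compatible with stabilization and with permutations, and then analyse them by means of Schur functors and the cyclic Lie operad. We work with the mapping spaces directly.

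Wedge summands can be collapsed, so the $\FI$-module of Theorem~\ref{thmA} is an $\FI^\#$-module. The weight and stability degree of such a module are bounded by the growth rate of its dimensions, and this rate is easy to estimate. For Theorem~\ref{thmB}, restriction to the boundary gives a long exact sequence of $\FI$-modules, and the five lemma bounds the stability degree. The sequence alone gives a bound on the weight that is too large by one. The excess consists of Whitehead products with classes in $\pi_2$, and Poincar\'e duality shows that these do not contribute. Beyond standard algebraic topology, we use only the textbook description of the rational homotopy groups of a wedge (Proposition~\ref{prop:wedge}). No result of \cite{LS} is used.

\begin{rmk}
Several of the ideas have appeared before. The growth criterion for $\FI^\#$-modules is from \cite[\S4.1]{CEF}. Miller, Patzt and Petersen \cite[\S5]{MPP} use $\FI^\#$-modules to study homotopy automorphisms of wedges of spheres, and Buryak \cite{Bur} has recently applied them to spaces of links. Lemma~\ref{lem:count} is the rank estimate underlying Federer's spectral sequence \cite{Fed}.

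Lindell and Saleh obtain the symmetric group action in Theorem~\ref{thmB} from configurations of disks, by a method they credit to Krannich, and they record a referee's suggestion that a little disks structure lies behind it \cite[\S5.1]{LS}. Our construction in \S\ref{sec:integral} is a variant of this idea.

Berglund and Madsen \cite[\S2]{BM13} used restriction to the boundary, with a surjectivity statement coming from the intersection form, to compute $\pi_*^\Q(\aut_\partial)$ for highly connected manifolds. They treat general simply connected manifolds with Lie models in \cite{BM20}. Proposition~\ref{prop:duality} is a topological substitute for the part of that surjectivity which is needed here.\dend
\end{rmk}

\subsection{Structure of the paper}
Section~\ref{sec:fi} contains two lemmas on $\FI$-modules, and Section~\ref{sec:rht} two estimates for rational homotopy groups. Theorem~\ref{thmA} is proved in Section~\ref{sec:wedge} and Theorem~\ref{thmB} in Section~\ref{sec:sum}.

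\section{Representation stability and FI-modules}\label{sec:fi}

\subsection{Conventions}
Base points are non-degenerate, $\pi_k^\Q=\pi_k\otimes\Q$, and $b_p$ is the $p$th Betti number. The spaces $\aut_*(Y)\subset\map_*(Y,Y)$ and $\aut_\partial(Y)\subset\map_\partial(Y,Y)$ are unions of components. We take homotopy groups at the identity map, so either space may be used, and the groups are abelian for $k\ge1$. We will twice use the standard fact that if $A$ is a CW-complex of dimension $\le p$ and $Y\to Y'$ is $m$-connected, then $\map_*(A,Y)\to\map_*(A,Y')$ is an isomorphism on $\pi_j$ for $1\le j<m-p$.

\subsection{Weight and stability degree}
An \emph{$\FI$-module} is a functor from finite sets and injections to $\Q$-vector spaces. For an $\FI$-$\Z$-module the target is abelian groups. An \emph{$\FI^\#$-module} is a functor from finite sets and partially defined injections to $\Q$-vector spaces.

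\begin{dfn}[\cite{CEF}]
An $\FI$-module $\V$
\begin{itemize}
\item is \emph{generated in degree} $\le m$ if each $\V(S)$ is spanned by the images of the $\V(A)$ with $A\subseteq S$ and $|A|\le m$;
\item has \emph{weight} $\le m$ if, for each $n$, every irreducible $\Sigma_n$-representation in $\V(\mathbf n)$ is indexed by a partition whose first part is at least $n-m$;
\item has \emph{stability degree} $\le m$ if the map of coinvariants $\V(\mathbf a\sqcup\mathbf n)_{\Sigma_n}\to\V(\mathbf a\sqcup(\mathbf{n+1}))_{\Sigma_{n+1}}$ is an isomorphism for all $a\ge0$ and $n\ge m$.\dend
\end{itemize}
\end{dfn}

Representation stability holds for $n\ge\weight(\V)+\stabdeg(\V)$ by \cite[Proposition 3.3.3]{CEF}. The next lemma is contained in \cite[\S\S3.1, 3.2, 4.1]{CEF}. We include its proof for completeness.

\begin{lemma}\label{lem:growth}
Let $\V$ be an $\FI$-module and $m\ge0$.
\begin{itemize}
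\item[(a)] If $\V$ is generated in degree $\le m$, then $\weight(\V)\le m$.
\item[(b)] If $\V$ extends to an $\FI^\#$-module and $\dim\V(\mathbf n)=O(n^m)$, then $\weight(\V)\le m$ and $\stabdeg(\V)\le m$.\dend
\end{itemize}
\end{lemma}

\begin{proof}
(a): For $n>m$, the space $\V(\mathbf n)$ is spanned by vectors that are each fixed by a conjugate of $\Sigma_{n-m}$. So every irreducible quotient has a non-zero $\Sigma_{n-m}$-fixed vector. By the branching rule, its partition has first part at least $n-m$.

(b): For $s\in S$, the partial identity of $S$ with domain $S\smallsetminus\{s\}$ induces an idempotent $\epsilon_s$ on $\V(S)$, and these idempotents commute. For $A\subseteq S$, the map $\V(A)\to\V(S)$ is an isomorphism onto the image of $\prod_{s\notin A}\epsilon_s$. The simultaneous eigenspace decomposition is therefore
\[
\V(S)=\bigoplus_{A\subseteq S}U(A),\qquad U(A)=\bigcap_{s\in A}\ker(\epsilon_s)\subseteq\V(A),
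\]
and an injection $i$ carries $U(A)$ isomorphically to $U(i(A))$. Thus $\dim\V(\mathbf n)=\sum_l\binom nl\dim U(\mathbf l)$, and the growth bound forces $U(A)=0$ for $|A|>m$. So $\V$ is generated in degree $\le m$, and (a) bounds the weight. Moreover
\[
\V(\mathbf a\sqcup\mathbf n)_{\Sigma_n}=\bigoplus_{B\subseteq\mathbf a}\ \bigoplus_{l=0}^nU(B\sqcup\mathbf l)_{\Sigma_l}.
\]
Passing from $n$ to $n+1$ only adds the summands with $l=n+1$, and these vanish if $n\ge m$.
\end{proof}

\begin{lemma}\label{lem:five}
If $\V_1\xrightarrow{\rho}\V_2\to\V_3\to\V_4\to\V_5$ is an exact sequence of $\FI$-modules, then
\[
\stabdeg(\V_3)\le\max_{i\ne3}\stabdeg(\V_i),\qquad
\weight(\V_3)\le\max\bigl(\weight(\coker\rho),\weight(\V_4)\bigr).
\]
\end{lemma}

\begin{proof}
Coinvariants are exact over $\Q$, so the first inequality is the five lemma. The second holds because $\V_3$ is an extension of a submodule of $\V_4$ by $\coker\rho$.
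\end{proof}

\section{Rational homotopy groups of wedges and mapping spaces}\label{sec:rht}

The rational homotopy Lie algebra of a finite wedge of simply connected spaces of finite type is the free product of those of the summands \cite[\S24(f), Example 2]{FHT}. We need only the following consequence.

\begin{prop}\label{prop:wedge}
If $Y_1,\dots,Y_n$ are simply connected finite CW-complexes, then $\pi_*^\Q(Y_1\vee\dots\vee Y_n)$ is generated under the Whitehead product by the images of the $\pi_*^\Q(Y_i)$.\dend
\end{prop}

Let $X$ be as in Theorem~\ref{thmA}, and let $\iota_s\colon X\to X_S$ be the inclusion of the summand $s$. A partial injection $\varphi$ from $S$ to $T$ induces a map $X_\varphi\colon X_S\to X_T$, with $X_\varphi\iota_s=\iota_{\varphi(s)}$ if $\varphi(s)$ is defined and $X_\varphi\iota_s$ constant otherwise. This makes $\mathcal P_q\colon S\mapsto\pi_q^\Q(X_S)$ an $\FI^\#$-module for each $q\ge2$.

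\begin{lemma}\label{lem:P}
\begin{itemize}
\item[(a)] For $q\ge1$ we have $\dim\mathcal P_{q+1}(\mathbf n)=O(n^q)$, and $\stabdeg(\mathcal P_{q+1})\le q$.
\item[(b)] For $q\ge2$ the $\FI$-module $\mathcal P_{q+1}/[\mathcal P_2,\mathcal P_q]$ is generated in degree $\le q-1$.\dend
\end{itemize}
\end{lemma}

\begin{proof}
Choose a basis of each of the finite dimensional spaces $\pi_i^\Q(X)$. By Proposition~\ref{prop:wedge} and the Jacobi identity, $\mathcal P_{q+1}(S)$ is spanned by products
\[
[x_1,[x_2,\dots,[x_{l-1},x_l]\dots]],\qquad \sum_i(|x_i|-1)=q,
\]
where each $x_i$ is a basis element placed in one of the summands. As $|x_i|\ge2$, we have $l\le q$. So for $S=\mathbf n$ there are $O(n^q)$ such products, and Lemma~\ref{lem:growth} completes (a). If $l=q\ge2$, then $|x_1|=2$ and the product lies in $[\mathcal P_2,\mathcal P_q]$. All other products involve at most $q-1$ summands, which gives (b).
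\end{proof}

\begin{lemma}\label{lem:count}
If $Y$ is a simply connected finite CW-complex and $k\ge1$, then
\[
\dim\pi_k^\Q(\aut_*(Y))\le\sum_{p\ge2}b_p(Y)\dim\pi^\Q_{p+k}(Y).
\]
\end{lemma}

\begin{proof}
Let $Y_q$ be the $q$th Postnikov stage of $Y$, and let $G_q$ be the kernel of $\pi_k(\map_*(Y,Y))\to\pi_k(\map_*(Y,Y_q))$. Then $G_1$ is the whole group, and $G_q=0$ for $q\ge k+\dim Y$. The fibration $Y_q\to Y_{q-1}$ is principal, so the fibre of $\map_*(Y,Y_q)\to\map_*(Y,Y_{q-1})$ through the base point is equivalent to $\map_*(Y,K(\pi_q(Y),q))$. Hence $G_{q-1}/G_q$ is a subquotient of the $k$th homotopy group of this fibre, which is $\tilde H^{q-k}(Y;\pi_q(Y))$. Now add the ranks.
\end{proof}

\section{Homotopy automorphisms of wedge sums}\label{sec:wedge}

For a partial injection $\varphi$ from $S$ to $T$ and $f\in\map_*(X_S,X_S)$, define $\varphi_*f\in\map_*(X_T,X_T)$ by
\begin{equation}\label{eq:sharp}
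(\varphi_*f)\,\iota_t=
\begin{cases}
X_\varphi\, f\,\iota_s&\text{if }t=\varphi(s),\\
\iota_t&\text{if }t\text{ is not in the image of }\varphi.
\end{cases}
\end{equation}
When $\varphi$ is an injection, this is extension by the identity.

\theoremone*

\begin{proof}
The map $\varphi_*$ is continuous and preserves the identity map. We claim that $\psi_*\varphi_*f=(\psi\varphi)_*f$. On a summand $u=\psi\varphi(s)$, both sides are $X_\psi X_\varphi f\iota_s$. If $u=\psi(t)$ with $t$ outside the image of $\varphi$, both sides are $X_\psi\iota_t=\iota_u$. On the remaining summands both sides are $\iota_u$ by definition. So \eqref{eq:sharp} makes $S\mapsto\pi_k^\Q(\aut_*(X_S))$ an $\FI^\#$-module.

For $p\ge2$ we have $b_p(X_{\mathbf n})=n\,b_p(X)$, which vanishes if $p\ge d$. Lemmas~\ref{lem:count} and~\ref{lem:P}(a) give
\[
\dim\pi_k^\Q(\aut_*(X_{\mathbf n}))\le\sum_{p=2}^{d-1}n\,b_p(X)\cdot O(n^{p+k-1})=O(n^{k+d-1}).
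\]
Both bounds follow from Lemma~\ref{lem:growth}(b).
\end{proof}

\section{Homotopy automorphisms of connected sums}\label{sec:sum}

Let $M$ be as in Theorem~\ref{thmB}. If $d\le3$, then $M$ is a homotopy sphere and $M_S$ is contractible, so all the groups in the theorem vanish. From now on we assume $d\ge4$, and we put $r=d-1$ and $X=M_1$.

\subsection{The integral $\FI$-module structure}\label{sec:integral}

Regard $X$ as the connected sum of $M$ with the cube $I^d=I^r\times I$, formed in the interior of the cube. Let $J\subset\partial I^d$ be the union of all faces other than the top face $I^r\times\{1\}$, and take the base point in $J$. Since $J$ is contractible, the identity of $X$ is homotopic to a map $h$ with $h(J)=*$. The restriction of $h$ to the top face is an element $\omega\in\Omega^rX$.

Let $\C(S)$ be the space of configurations $c=(c_s)_{s\in S}$ of little $r$-cubes in $I^r$ with disjoint interiors. It is homotopy equivalent to the space of ordered configurations of $|S|$ points in $\R^r$ \cite[Theorem 4.8]{May}. As $r\ge3$, it is \emph{simply connected}.

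\begin{dfn}
To $c\in\C(S)$ we associate the following.
\begin{itemize}
\item The manifold $M_c$ is obtained from $I^d$ by replacing each column $c_s\times I$ by a rescaled copy of $X$. It is a model for $M_S$, with boundary $\partial I^d$.
\item The map $p_c\colon M_c\to X_S$ is $\iota_sh$ on the $s$th column and constant elsewhere. Its restriction to the top face is $w_c\in\Omega^rX_S$. Thus $w_c$ is $\iota_s\omega$ on $c_s$ and constant elsewhere.
\item The space $F_c$ is the homotopy fibre over $w_c$ of
\begin{equation}\label{eq:res}
\map_*(X_S,X_S)\to\Omega^rX_S,\qquad f\mapsto fw_c.
\end{equation}
It consists of pairs $(f,\gamma)$, where $\gamma$ is a path from $fw_c$ to $w_c$, and its base point is $(\id,\mathrm{const})$.\dend
\end{itemize}
\end{dfn}

The map $p_c$ is the usual equivalence $M_S\simeq X_S$. Indeed, it collapses a subspace that deformation retracts onto the bottom face, leaving $\bigvee^SX/J$, and then applies to each summand the equivalence $X/J\to X$ induced by $h$.

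Now let $i\colon S\to T$ be an injection, and choose $e\in\C(\{0\}\sqcup(T\smallsetminus i(S)))$. Inserting $c$ into the cube $e_0$ and relabelling by $i$ gives $e\circ c\in\C(T)$, and $M_c$ sits in $M_{e\circ c}$ as the column over $e_0$. For $v\in\Omega^rX_S$, let $e(v)\in\Omega^rX_T$ be $X_iv$ on $e_0$, $\iota_t\omega$ on $e_t$ for $t\in T\smallsetminus i(S)$, and constant elsewhere. Then
\begin{equation}\label{eq:square}
e(w_c)=w_{e\circ c}\qquad\text{and}\qquad e(fw_c)=(i_*f)\,w_{e\circ c},
\end{equation}
so there is a pointed map
\begin{equation}\label{eq:stab}
F_c\to F_{e\circ c},\qquad(f,\gamma)\mapsto(i_*f,e(\gamma)).
\end{equation}

\begin{lemma}\label{lem:fibre}
For $k\ge1$ there are isomorphisms $\pi_k(F_c)\cong\pi_k(\aut_\partial(M_c))$. Under them, \eqref{eq:stab} corresponds to extension by the identity along $M_c\subseteq M_{e\circ c}$, and the projection $F_c\to\map_*(X_S,X_S)$ corresponds to the forgetful map.\dend
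\end{lemma}

\begin{proof}
Restriction to the top face is a fibration $\map_*(M_c/J,X_S)\to\Omega^rX_S$. Let $F'_c$ be its homotopy fibre over $w_c$, and consider the pointed maps
\[
\map_\partial(M_c,M_c)\longrightarrow F'_c\longleftarrow F_c,\qquad g\mapsto(p_cg,\mathrm{const}),\quad(f,\gamma)\mapsto(fp_c,\gamma).
\]
The second is a weak equivalence because $p_c\colon M_c/J\to X_S$ is a homotopy equivalence. The strict fibre over $w_c$ is the space of maps $M_c\to X_S$ that agree with $p_c$ on the boundary. Composition with $p_c$ is a weak equivalence from $\map_\partial(M_c,M_c)$ to this fibre, so the first map is a weak equivalence too.

Define $F'_c\to F'_{e\circ c}$ by $(g,\gamma)\mapsto(g',e(\gamma))$, where $g'$ is $X_ig$ on $M_c$ and $p_{e\circ c}$ elsewhere. This map commutes strictly with extension by the identity on the left and with \eqref{eq:stab} on the right. Finally, after forgetting the paths, the two displayed maps become $g\mapsto p_cg$ and $f\mapsto fp_c$. These are the maps through which $p_c$ identifies $\pi_k(\aut_*(M_c))$ with $\pi_k(\aut_*(X_S))$.
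\end{proof}

\begin{prop}\label{prop:les}
Theorem~\ref{thmB}(a) holds, and for $k\ge1$ there is an exact sequence of $\FI$-$\Z$-modules
\begin{equation}\label{eq:les}
\pi_{k+1}(\aut_*(X_S))\xrightarrow{\rho}\pi_{k+d}(X_S)\to\pi_k(\aut_\partial(M_S))\to\pi_k(\aut_*(X_S))\to\pi_{k+d-1}(X_S),
\end{equation}
where $\rho$ is induced by \eqref{eq:res}.\dend
\end{prop}

\begin{proof}
The union of the $F_c$ is the pullback of the path fibration over $(\Omega^rX_S)^2$ along $(c,f)\mapsto(fw_c,w_c)$. It is therefore a fibration over $\C(S)$, and the base points form a section. So the groups $\pi_k(F_c)$ form a local system on $\C(S)$. Since $\C(S)$ is simply connected, they are canonically identified with one group, which is $\pi_k(\aut_\partial(M_S))$ by Lemma~\ref{lem:fibre}.

The maps \eqref{eq:stab} depend continuously on $(e,c)$, which ranges over a connected space. Hence they induce a homomorphism that depends only on $i$. If $e$ and $e'$ are choices for composable injections $i$ and $i'$, then inserting $e$ into $e'_0$ gives a choice for $i'i$, and the resulting map \eqref{eq:stab} is the composite of the other two. For the identity we may take $e_0=I^r$. So we have an $\FI$-$\Z$-module. For $\mathbf n\to\mathbf{n+1}$, let $e$ consist of the two halves of $I^r$. Then $M_{e\circ c}$ is the boundary connected sum of $M_c$ and $M_1$, and Lemma~\ref{lem:fibre} shows that the induced map is $\pi_k(s_n)$.

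The sequence \eqref{eq:les} is the homotopy sequence of \eqref{eq:res}, in which we identify $\pi_j(\Omega^rX_S,w_c)$ with $\pi_{j+r}(X_S)$ by translation. The components of a loop space are simple, so this identification is compatible with varying $c$. The sequence is natural by \eqref{eq:square}. On its second and fifth terms the induced map is $(X_i)_*$, because $v\mapsto e(v)$ is homotopic to $v\mapsto X_iv$ followed by a translation. Its third arrow is the forgetful map, by Lemma~\ref{lem:fibre}, which completes the proof of Theorem~\ref{thmB}(a).
\end{proof}

\begin{rmk}
The manifolds $M_c$ and the maps in the proof of Lemma~\ref{lem:fibre} vary continuously with $c$. A permutation therefore acts by conjugation with the self-equivalence of $M_n$ that carries the summands to their new positions. This is the action of \cite[\S5.1]{LS}, so the $\FI$-module is the one considered there. (Pushing $M_n$ into the interior of $M_{n+1}$ changes $s_n$ only by a homotopy.)\dend
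\end{rmk}

\subsection{Rational representation stability via Poincar\'e duality}

Fix $S$ and $c\in\C(S)$. Write $N=X_S$ and $w=w_c\colon S^{d-1}\to N$. Then $W=N\cup_wD^d$ is homotopy equivalent to the closed manifold $\#^SM$, and $W$ and $N$ have the same homology and cohomology in degrees $\le d-2$. By Poincar\'e duality $b_2(N)=b_{d-2}(N)$, the group $H_{d-2}(N)\cong H^2(W)$ is free, and $H_i(N)=0$ for $i\ge d-1$. Hence $N$ is homotopy equivalent to a CW-complex of dimension $\le d-2$ \cite[Proposition 4C.1]{Hat}.

\begin{prop}\label{prop:duality}
Let $j\ge2$ and $q=j+d-2$. The image of $\rho\colon\pi_j^\Q(\aut_*(N))\to\pi_{q+1}^\Q(N)$ contains $[a,b]$ for all $a\in\pi_2(N)$ and $b\in\pi_q(N)$.\dend
\end{prop}

\begin{proof}
We pass to the universal example. Let $Y=N\vee S^q$, let $\beta\in\pi_q(Y)$ be the inclusion of the sphere, and base $\map_*(N,Y)$ at the inclusion of $N$. Precomposition with $w$ gives a homomorphism
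\[
\rho_Y\colon\pi_j(\map_*(N,Y))\to\pi_{q+1}(Y).
\]
Composition with $(\id,b)\colon Y\to N$ carries $\rho_Y$ to $\rho$ and $[a,\beta]$ to $[a,b]$. So it suffices to show that the image of $\rho_Y\otimes\Q$ contains
\[
K=\ker\bigl(\pi_{q+1}^\Q(Y)\to\pi_{q+1}^\Q(N)\bigr).
\]
By Proposition~\ref{prop:wedge}, $K$ is spanned by iterated Whitehead products of $\beta$ and classes from $N$ in which $\beta$ occurs. As $q>2$, the only such products in degree $q+1$ are, up to sign, the $[a,\beta]$ with $a\in\pi_2^\Q(N)$. Thus
\[
\dim K\le b_2(N)=b_{d-2}(N),
\]
and it is enough to find $b_{d-2}(N)$ independent elements of $K$ in the image.

Let $\sigma\in H^q(Y)$ be the class of the sphere. The map $Y\to N\times S^q\to N\times K(\Z,q)$ is $(q+1)$-connected, since $N$ is simply connected. As $N$ has homotopical dimension $\le d-2=q-j$, we get an isomorphism
\[
\pi_j(\map_*(N,Y))\cong\pi_j(\aut_*(N))\oplus H^{d-2}(N).
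\]
For $u\in H^{d-2}(N)$, let $\theta_u$ correspond to $(0,u)$. It is represented by a map $\Theta\colon S^j\times N\to Y$ whose composite with the retraction $Y\to N$ is homotopic to the projection, and which satisfies $\Theta^*\sigma=z\times u$ for a fixed generator $z\in H^j(S^j)$. By naturality, $\rho_Y(\theta_u)$ gives an element of $K$. It remains to show that the homomorphism $u\mapsto\rho_Y(\theta_u)$ has torsion kernel.

Suppose that $\rho_Y(\theta_u)=0$. Then $\Theta\circ(\id\times w)\colon S^j\times S^{d-1}\to Y$ is homotopic to $(t,v)\mapsto w(v)$, which is null-homotopic in $W\vee S^q$. Hence $\Theta$ extends to a map
\[
\bar\Theta\colon S^j\times W\to W\vee S^q.
\]
Let $x\in H^2(W;\Q)$. The K\"unneth formula and restriction to $S^j\times N$ show that
\[
\bar\Theta^*x=1\times x,\qquad\bar\Theta^*\sigma=z\times u+1\times y
\]
for some $y\in H^q(W;\Q)$. Now $xy=0$ because $q+2>d$, and $x\sigma=0$ because $x$ and $\sigma$ come from different wedge summands. Therefore
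\[
0=\bar\Theta^*(x\sigma)=z\times xu.
\]
So $xu=0$ for every $x\in H^2(W;\Q)$, and $u$ is torsion by Poincar\'e duality.
\end{proof}

\theoremtwo*

\begin{proof}
(a): See Proposition~\ref{prop:les}.

(b): Write $\mathcal A_k(S)=\pi_k^\Q(\aut_*(X_S))$ and $\V(S)=\pi_k^\Q(\aut_\partial(M_S))$. Tensoring \eqref{eq:les} with $\Q$ gives the exact sequence
\[
\mathcal A_{k+1}\xrightarrow{\rho}\mathcal P_{k+d}\to\V\to\mathcal A_k\to\mathcal P_{k+d-1}.
\]
Since $H_i(X)=0$ for $i\ge d-1$, Theorem~\ref{thmA} bounds the weight and stability degree of $\mathcal A_k$ by $k+d-2$, and those of $\mathcal A_{k+1}$ by $k+d-1$. By Lemma~\ref{lem:P}(a), both $\mathcal P_{k+d}$ and $\mathcal P_{k+d-1}$ have stability degree $\le k+d-1$. Hence $\stabdeg(\V)\le k+d-1$ by Lemma~\ref{lem:five}.

By Proposition~\ref{prop:duality} with $j=k+1$, the cokernel of $\rho$ is a quotient of $\mathcal P_{k+d}/[\mathcal P_2,\mathcal P_{k+d-1}]$. It has weight $\le k+d-2$ by Lemmas~\ref{lem:P}(b) and~\ref{lem:growth}(a). The same bound holds for $\mathcal A_k$, so $\weight(\V)\le k+d-2$ by Lemma~\ref{lem:five}.
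\end{proof}

\end{document}
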